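# A short proof of Schmüdgen's theorem on the quantum quarter plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmüdgen proved that his algebra of functions on the quantum quarter plane is a $\mathcal U_q(gl_2(\mathbb R))$-module $*$-algebra. We give a short, self-contained proof. The coordinates and the symbols lie in one algebra of entire functions. On this algebra $K_1,K_2$ act as translations and $E,F$ act as twisted commutators, so the Leibniz rules are automatic. We also give a short proof of his uniqueness theorem for covariant functionals under weaker hypotheses, which confirms a conjecture in his paper.

## 1. The theorem

Fix real numbers $\alpha,\beta$ and write $q^s=e^{2\pi i\alpha\beta s}$. Assume $q\neq\pm1$. Then $\lambda=q-q^{-1}$ is nonzero and purely imaginary. Our conventions are those of [1].

**The Hopf algebra.** The algebra $\mathcal U=\mathcal U_q(gl_2(\mathbb R))$ is generated by $E,F$ and commuting invertible elements $K_1,K_2$. With $K=K_1K_2^{-1}$, the relations are
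$$K_1E=q^{1/2}EK_1,\quad K_2E=q^{-1/2}EK_2,\quad K_1F=q^{-1/2}FK_1,\quad K_2F=q^{1/2}FK_2,$$
$$EF-FE=\lambda^{-1}(K^2-K^{-2}).$$
The $K_j$ are group-like and hermitian. For $X=E,F$ one has $\Delta X=X\otimes K+K^{-1}\otimes X$ and $\varepsilon(X)=0$. Finally, $S(E)=E^*=-qE$ and $S(F)=F^*=-q^{-1}F$. Hence
$$S(E)^*=E,\qquad S(F)^*=F,\qquad S(K_j)^*=K_j^{-1}.$$

A *module $*$-algebra* is a unital $*$-algebra, with product written $\#$, which is a left $\mathcal U$-module such that, for all $X\in\mathcal U$,
$$X(f\#g)=X_{(1)}f\,\#\,X_{(2)}g,\qquad (Xf)^*=S(X)^*(f^*),\qquad X1=\varepsilon(X)1.\tag{1}$$

**Coordinates.** Let $\mathcal O$ be the unital $*$-algebra with hermitian generators $x,y$ and the relation $x\#y=q\,y\#x$. Its standard $\mathcal U$-action is determined by (1) and
$$\begin{aligned}K_1x&=q^{-1/2}x,&K_2x&=x,&Ex&=y,&Fx&=0,\\ K_1y&=y,&K_2y&=q^{-1/2}y,&Ey&=0,&Fy&=x.\end{aligned}\tag{2}$$

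**Symbols.** For an entire function $f$ on $\mathbb C^2$ and $v\in\mathbb C^2$, put
$$(T_vf)(\xi)=f(\xi+v),\qquad f^*(\xi)=\overline{f(\bar\xi)}.$$
Juxtaposition of functions always means the pointwise product. Let $\Omega_R$ be the tube $\{\xi\in\mathbb C^2:|\operatorname{Im}\xi|\le R\}$. Let $\mathfrak A$ be the Fréchet space of entire functions $a$ with
$$\|a\|_R=\sup_{\xi\in\Omega_R}e^{R|\xi|}|a(\xi)|<\infty\qquad\text{for all }R>0.$$
This is the space $\mathfrak A(\mathbb R^2)[\tau]$ of [1]; the Appendix checks that it agrees with the description by $L^2$-norms given there. Clearly $\mathfrak A$ is stable under $*$, under every $T_v$, and under multiplication by exponentials of linear forms.

With $[u,v]=u_1v_2-u_2v_1$, the Weyl product of $a,b\in\mathfrak A$ is
$$(a\#b)(\xi)=4\int_{\mathbb R^2}\!\int_{\mathbb R^2}a(\xi+u)\,b(\xi+v)\,e^{4\pi i[u,v]}\,du\,dv,\qquad \xi\in\mathbb R^2.\tag{3}$$

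The following is the main theorem of [1], Theorem 21. We include the construction of the algebra (Lemma 18 there) in both the statement and the proof.

**Theorem A.** *The space $\mathfrak A$ is a $*$-algebra under (3). The space $\mathcal A=\mathcal O\oplus\mathfrak A$ has a unique $*$-algebra structure in which both summands are $*$-subalgebras and, for $a\in\mathfrak A$,*
$$\begin{aligned}x\#a&=e^{2\pi\alpha\xi_1}a(\xi_1,\xi_2+\tfrac{i\alpha}2),&a\#x&=e^{2\pi\alpha\xi_1}a(\xi_1,\xi_2-\tfrac{i\alpha}2),\\ y\#a&=e^{2\pi\beta\xi_2}a(\xi_1-\tfrac{i\beta}2,\xi_2),&a\#y&=e^{2\pi\beta\xi_2}a(\xi_1+\tfrac{i\beta}2,\xi_2).\end{aligned}\tag{4}$$
*It is a $\mathcal U$-module $*$-algebra for the standard action on $\mathcal O$ and the following action on $\mathfrak A$:*
$$\begin{aligned}K_1a&=a(\xi_1-\tfrac{i\beta}2,\xi_2),\qquad K_2a=a(\xi_1,\xi_2-\tfrac{i\alpha}2),\\ \lambda Ea&=e^{2\pi(\beta\xi_2-\alpha\xi_1)}\big(a(\xi_1+i\beta,\xi_2)-a(\xi_1-i\beta,\xi_2)\big),\\ \lambda Fa&=e^{2\pi(\alpha\xi_1-\beta\xi_2)}\big(a(\xi_1,\xi_2+i\alpha)-a(\xi_1,\xi_2-i\alpha)\big).\end{aligned}\tag{5}$$

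### Previous work

The only earlier proof of Theorem A that I know is the original one. It has three stages.

1. Closure of $\mathfrak A$ under $\#$ is derived from a list of identities for unbounded operators acting on Weyl products (Lemmas 9 and 11, Corollary 12).
2. The algebra $\mathcal A$ is constructed through a faithful representation by unbounded operators (Lemma 18).
3. The Leibniz rules are checked on $\mathfrak A\times\mathfrak A$ by contour shifts in fourfold integrals. They are then checked separately on $\mathcal O\times\mathfrak A$ and $\mathfrak A\times\mathcal O$. Sample cases are written out.

Two ideas used below are known. Twisted convolution of measures on a real symplectic space goes back to Kastler [2]; see Soloviev [3] for extensions of the Weyl product to analytic functionals. Extending a quantum group action by writing it through twisted commutators is the "operator expansion" method of Kürsten and Wagner [4]. Osuna Castro and Wagner [5] applied that method, for $|q|=1$, to operator algebras attached to the real quantum hyperboloid and the real $q$-Weyl algebra. For inner skew derivations of quantum tori, see Jordan [6].

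### What is new

We use measures on *complex* tubes to put $\mathcal O$ and $\mathfrak A$ inside a single algebra with a single product formula. In that algebra the difference operators in (5) are twisted commutators with one element $z$ and with its inverse; see (11). The third stage above then becomes one telescoping identity, with no mixed cases. The first stage becomes one estimate, and the second needs no representation.

The proof uses only the theorems of Fubini and Cauchy and Fourier inversion. It uses no result from [1]–[6]. Section 4 reproves and strengthens the other theorem of [1], Theorem 25.

## 2. One algebra for coordinates and symbols

For $p\in\mathbb C^2$ put $e_p(\xi)=e^{4\pi i[p,\xi]}$. These functions are exactly the exponentials of linear forms. Since $\operatorname{Im}[p,\xi]=[\operatorname{Re}p,\operatorname{Im}\xi]+[\operatorname{Im}p,\operatorname{Re}\xi]$, we have
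$$|e_p(\xi)|\le e^{4\pi R(|p|+|\xi|)}\qquad(p,\xi\in\Omega_R).\tag{6}$$

Call a complex Borel measure $\mu$ on $\mathbb C^2$ *admissible* if it is supported in some tube and $\int e^{N|p|}\,d|\mu|(p)<\infty$ for every $N$. Let $\mathcal B$ be the vector space of entire functions
$$f=\int e_p\,d\mu(p),\qquad \mu\text{ admissible}.$$

**Lemma.** *There is a product $\#$ that makes $\mathcal B$ a unital $*$-algebra with the following properties.*

*(a) $e_p\#f=e_p\,T_pf$ and $f\#e_p=e_p\,T_{-p}f$.*

*(b) Every $T_v$ is an algebra automorphism, and $(T_vf)^*=T_{\bar v}f^*$.*

*(c) $\mathfrak A$ is a $*$-ideal of $\mathcal B$, and on $\mathfrak A$ the product is (3).*

*Proof.* For $f=\int e_p\,d\mu(p)$ and $g=\int e_r\,d\nu(r)$, define
$$f\#g=\iint e_r(p)\,e_{p+r}\,d\mu(p)\,d\nu(r)=\int e_p\,T_pg\,d\mu(p)=\int e_r\,T_{-r}f\,d\nu(r).\tag{7}$$
By (6), the image of the measure $e_r(p)\,d\mu(p)\,d\nu(r)$ under $(p,r)\mapsto p+r$ is admissible. So the integrals converge absolutely at each point, and $f\#g\in\mathcal B$. The last two expressions in (7) show that $f\#g$ depends on neither the choice of $\nu$ nor the choice of $\mu$. They also give (a), and show that $e_0=1$ is a unit.

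Since $e_p^*=e_{-\bar p}$ and $T_ve_p=e_p(v)e_p$, the space $\mathcal B$ is stable under $*$ and $T_v$. For exponentials we have
$$\begin{aligned}(e_p\#e_r)\#e_s&=e_r(p)e_s(p)e_s(r)\,e_{p+r+s}=e_p\#(e_r\#e_s),\\ (e_p\#e_r)^*&=e^{4\pi i[\bar p,\bar r]}\,e_{-\bar p-\bar r}=e_r^*\#e_p^*,\\ T_v(e_p\#e_r)&=e_p(v)e_r(v)\,e_p\#e_r=T_ve_p\#T_ve_r.\end{aligned}$$
By (6) and Fubini's theorem, these identities can be integrated against admissible measures. Thus $\mathcal B$ is a $*$-algebra and each $T_v$ is an automorphism. The formula $(T_vf)^*=T_{\bar v}f^*$ is immediate from the definitions.

For (c), let $a\in\mathfrak A$. Cauchy's theorem in each variable gives
$$\int_{\mathbb R^2}T_va=\int_{\mathbb R^2}a\qquad(v\in\mathbb C^2),\tag{8}$$
since $a$ decays exponentially, uniformly on tubes. Write $\hat a(t)=\int_{\mathbb R^2} e^{-2\pi it\cdot\xi}a(\xi)\,d\xi$ for $t\in\mathbb R^2$. Applying (8) to this integrand yields
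$$\widehat{T_va}(t)=e^{2\pi it\cdot v}\,\hat a(t).\tag{9}$$
The left side is bounded in $t$ for every $v\in\mathbb C^2$, so $\hat a$ decays faster than every exponential. Put
$$\tilde a(p)=4\int_{\mathbb R^2}a(u)e^{4\pi i[u,p]}\,du=4\hat a(-2p_2,2p_1)\qquad(p\in\mathbb R^2).$$
Then the measure $\tilde a(p)\,dp$ on $\mathbb R^2$ is admissible, and Fourier inversion gives $a=\int e_p\,\tilde a(p)\,dp\in\mathcal B$. Performing the $u$-integration in (3) gives $\int\tilde a(v)\,e_v(\xi)\,b(\xi+v)\,dv$, which is (7).

Finally, let $f=\int e_p\,d\mu(p)$, and take any $R$ so large that $\mu$ is supported in $\Omega_R$. For $p,\xi\in\Omega_R$ we have $|a(\xi+p)|\le\|a\|_{14R}\,e^{14R(|p|-|\xi|)}$. Since $4\pi<13$, (6) gives
$$|e_p(\xi)\,a(\xi+p)|\le\|a\|_{14R}\;e^{-R|\xi|}\,e^{27R|p|}.\tag{10}$$
Integrating against $|\mu|$ shows that $\|f\#a\|_R<\infty$. So $\mathfrak A$ is a left ideal. It is stable under $*$, hence two-sided. ∎

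## 3. Proof of Theorem A

**The algebra.** Consider the hermitian elements of $\mathcal B$
$$x=e^{2\pi\alpha\xi_1}=e_{(0,\,i\alpha/2)},\qquad y=e^{2\pi\beta\xi_2}=e_{(-i\beta/2,\,0)},\qquad z=y/x=e_{(-i\beta/2,\,-i\alpha/2)}.$$
Part (a) of the Lemma gives (4), and also $x\#y=q^{1/2}xy=q\,y\#x$. So we have a $*$-homomorphism $\mathcal O\to\mathcal B$.

The ordered monomials span $\mathcal O$, and they map to nonzero multiples of the linearly independent functions $x^my^n$. The homomorphism therefore identifies $\mathcal O$ with the space of ordinary polynomials in the functions $x,y$. A polynomial that is bounded for $x,y>0$ is constant, and $1\notin\mathfrak A$. Hence $\mathcal O\cap\mathfrak A=0$.

By (c), $\mathcal A=\mathcal O\oplus\mathfrak A$ is a $*$-subalgebra of $\mathcal B$ with the required products. The structure is unique because $1,x,y$ generate $\mathcal O$. (The element $1$ must act as the identity, since $\mathfrak A=x\#\mathfrak A=\mathfrak A\#x$.)

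**The action.** Let $Z$ be pointwise multiplication by $z$. By (a) and (b), it is a bijection of $\mathcal B$. Use the formulas (5) on all of $\mathcal B$; that is, set
$$K_1=T_{(-i\beta/2,\,0)},\quad K_2=T_{(0,\,-i\alpha/2)},\quad \lambda E=Z(K_1^{-2}-K_1^2),\quad \lambda F=Z^{-1}(K_2^{-2}-K_2^2).$$
We have $K_1Z=q^{1/2}ZK_1$ and $K_2Z=q^{-1/2}ZK_2$. This gives the first four relations of $\mathcal U$, and also the last:
$$\begin{aligned}\lambda^2(EF-FE)&=(qK_1^{-2}-q^{-1}K_1^2)(K_2^{-2}-K_2^2)-(qK_2^{-2}-q^{-1}K_2^2)(K_1^{-2}-K_1^2)\\&=\lambda(K^2-K^{-2}).\end{aligned}$$
So $\mathcal B$ is a $\mathcal U$-module.

**The axioms (1).** By (b), each $K_j$ is an automorphism with $(K_jf)^*=K_j^{-1}f^*$. Thus (1) holds for $K_j^{\pm1}$.

For hermitian $c\in\mathcal B$, define the twisted commutator
$$D_cf=K^{-1}f\,\#\,c-c\,\#\,Kf.$$
Then $D_c1=0$, $(D_cf)^*=-D_c(f^*)$, and
$$D_c(f\#g)=D_cf\,\#\,Kg+K^{-1}f\,\#\,D_cg,$$
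because the two terms $K^{-1}f\,\#\,c\,\#\,Kg$ on the right cancel.

By (a), $z^{\pm1}\#f=Z^{\pm1}(K_1K_2)^{\pm1}f$ and $f\#z^{\pm1}=Z^{\pm1}(K_1K_2)^{\mp1}f$. Therefore
$$D_z=Z(K_1^{-2}-K_1^2)=\lambda E,\qquad D_{z^{-1}}=Z^{-1}(K_2^2-K_2^{-2})=-\lambda F.\tag{11}$$
Since $\bar\lambda=-\lambda$, the three properties of $D_c$ are exactly (1) for $E$ and $F$.

The elements $X$ that satisfy (1) form a subalgebra of $\mathcal U$, because $\Delta$, $\varepsilon$ and the antilinear map $X\mapsto S(X)^*$ are multiplicative. Hence $\mathcal B$ is a module $*$-algebra.

**Restriction to $\mathcal A$.** The operators $K_j^{\pm1}$ and $Z^{\pm1}$ preserve $\mathfrak A$, so $\mathcal U$ does too. Substituting $x$ and $y$ into (5) gives (2). By (1), $\mathcal O$ is therefore invariant and carries the standard action. Thus $\mathcal A$ is a module $*$-subalgebra of $\mathcal B$. ∎

**Remark.** Two other module $*$-algebras of [1] come with this proof.

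- The span of the $e_p$ is the auxiliary algebra $\mathcal W$ of [1, Proposition 17].
- For the whole plane, take four copies of $\mathcal B$ indexed by signs $(\sigma,\sigma')$, and replace $x,y,z$ in each copy by $\sigma x,\sigma'y,\sigma\sigma'z$. The same proof makes $\mathcal O\oplus\mathfrak A^4\subset\mathcal B^4$ a module $*$-algebra. This is the four-quadrant construction of [1, §6.1], without the linear change of symbols made there.

## 4. The covariant functionals

For $k\in\mathbb Z^2$ put
$$w(\xi)=\exp 2\pi\big((\alpha+2k_1/\beta)\xi_1+(\beta+2k_2/\alpha)\xi_2\big),\qquad h_k(a)=\int wa\quad(a\in\mathfrak A).$$
All integrals in this section are over $\mathbb R^2$. Let $\chi$ be the character of $\mathcal U$ with $\chi(K_j)=q^{1/2}$ and $\chi(E)=\chi(F)=0$. Consider the following condition on a linear functional $h$ on $\mathfrak A$:
$$h(T_va)=w(-v)\,h(a)\qquad(v\in\mathbb R^2,\ a\in\mathfrak A).\tag{12}$$

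Theorem 25 of [1] says that a faithful positive functional satisfying (12) is a positive multiple of $h_k$. It assumes that the functional is bounded by one of the defining $L^2$-norms, with parameters restricted by $8|c_jd_j|<1$. The proof uses the Stone–von Neumann theorem, an approximate identity and a density lemma. Remark 4 of [1] conjectures that continuity can replace the restricted bound. Part (ii) below proves this, and shows that uniqueness does not need positivity. Part (i) is contained in [1, Propositions 22 and 23].

**Theorem B.**

*(i) The functional $h_k$ is continuous and satisfies (12). Moreover, $h_k(Xa)=\chi(X)h_k(a)$ for $X\in\mathcal U$, and $h_k(a^*\#a)>0$ for $a\ne0$.*

*(ii) Every continuous linear functional $h$ on $\mathfrak A$ satisfying (12) equals $\kappa h_k$ for some $\kappa\in\mathbb C$. If $h$ is positive and nonzero, then $\kappa>0$.*

*Proof.* (i) Continuity is clear. By (8),
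$$\int e_p\,T_va=e_p(-v)\int e_p\,a\qquad(p,v\in\mathbb C^2).\tag{13}$$
Taking $e_p=w$ gives (12) and $h_k(K_ja)=q^{1/2}h_k(a)$. The exponential $wz$ equals $1$ at $(\pm i\beta,0)$, and $w/z$ equals $1$ at $(0,\pm i\alpha)$. So (5) and (13) give $h_k(Ea)=h_k(Fa)=0$. This proves covariance.

Next take $v=\pm p$ in (13) and integrate against an admissible measure, as (10) and its adjoint allow. We obtain
$$\int f\#a=\int fa=\int a\#f\qquad(f\in\mathcal B,\ a\in\mathfrak A).$$
The exponential $\rho=w^{1/2}$ is hermitian, and $\rho\#\rho=w$. If $a\neq0$, then $b=a\#\rho\ne0$ by (a), and
$$h_k(a^*\#a)=\int a^*\#a\#\rho\#\rho=\int\rho\#a^*\#a\#\rho=\int b^*\#b=\int|b|^2>0.$$

(ii) We use the classical convolution argument for the uniqueness of Haar measure. The functional $\ell(a)=h(a/w)$ is continuous. By (12), it is invariant under real translations.

For $a\in\mathfrak A$, the map $v\mapsto T_va$ from $\mathbb R^2$ to $\mathfrak A$ is continuous: for the norm $\|\cdot\|_R$, use uniform continuity on compact sets and bound the tail by $\|a\|_{R+1}$. Also $\|T_va\|_R\le e^{R|v|}\|a\|_R$. Hence, for $a,b\in\mathfrak A$, both integrals in
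$$\int b(v)\,T_{-v}a\,dv=\int a(v)\,T_{-v}b\,dv$$
converge in $\mathfrak A$. They are equal because both restrict on $\mathbb R^2$ to the ordinary convolution of $a$ and $b$.

Applying $\ell$ gives $\ell(a)\int b=\ell(b)\int a$. Take $b=e^{-\pi(\xi_1^2+\xi_2^2)}$ and put $\kappa=\ell(b)$. Then $\ell(a)=\kappa\int a$, so $h=\kappa h_k$. The last assertion follows from (i). ∎

## Appendix. The symbol space is the one in [1]

Let $e^{2\pi d\cdot P}$ be the Fourier multiplier with symbol $e^{2\pi d\cdot t}$. In [1] the symbol space is the space $\mathfrak D$ of those $a\in L^2(\mathbb R^2)$ for which all the norms
$$N_{c,d}(a)=\|e^{2\pi c\cdot\xi}\,e^{2\pi d\cdot P}a\|_{L^2},\qquad c,d\in\mathbb R^2,$$
are defined and finite. These norms generate the topology $\tau$. We check that $\mathfrak D=\mathfrak A$ as topological vector spaces.

By (9), $e^{2\pi d\cdot P}=T_{-id}$ on $\mathfrak A$. Hence $\mathfrak A\subset\mathfrak D$ continuously.

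Conversely, let $a\in\mathfrak D$. By Fourier inversion, Cauchy–Schwarz and Plancherel, $a$ extends to an entire function with $T_{-id}a=e^{2\pi d\cdot P}a$ and
$$\sup_{\Omega_R}|a|\le\int e^{2\pi R|t|}|\hat a(t)|\,dt\le C\sum_d N_{0,d}(a).$$
Here $d$ runs over the four points $(\pm(R+1),\pm(R+1))$.

Since $a$ is bounded on tubes, the function $a_\delta=e^{2\pi c\cdot\xi-\delta(\xi_1^2+\xi_2^2)}a$ lies in $\mathfrak A$ for $\delta>0$. It satisfies $N_{0,d}(a_\delta)\le e^{\delta|d|^2}N_{c,d}(a)$. Apply the displayed inequality to $a_\delta$ and let $\delta\to0$ to get
$$\sup_{\Omega_R}|e^{2\pi c\cdot\xi}a|\le C\sum_dN_{c,d}(a).$$
Taking the four points $c=(\pm R,\pm R)$ gives $\|a\|_R\le C_R\sum_{c,d}N_{c,d}(a)$. Hence $\mathfrak D\subset\mathfrak A$ continuously. ∎

## References

[1] K. Schmüdgen, *On the quantum quarter plane and the real quantum plane*, arXiv:math/0005225. Numbering refers to the arXiv text.

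[2] D. Kastler, *The $C^*$-algebras of a free Boson field. I*, Comm. Math. Phys. 1 (1965), 14–48.

[3] M. A. Soloviev, *Moyal multiplier algebras of the test function spaces of type S*, arXiv:1012.0669.

[4] K.-D. Kürsten and E. Wagner, *Invariant integration theory on non-compact quantum spaces: Quantum $(n,1)$-matrix ball*, arXiv:math/0305380.

[5] O. Osuna Castro and E. Wagner, *An operator-theoretic approach to invariant integrals on quantum homogeneous $sl_{n+1}(\mathbb R)$-spaces*, arXiv:0904.0669.

[6] D. A. Jordan, *Skew derivations of quantum tori and quantum affine spaces*, arXiv:2405.10848.
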